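\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\csw}{\bar{\mathbf{W}}}

\title{A Short Proof of the Liquid Welfare Guarantee\\ for the Clinching Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When bidders have budgets, the efficiency of an auction is commonly measured by
its liquid welfare, which counts the value of each bidder only up to her budget.
Dobzinski and Paes Leme proposed this measure, and their main theorem states
that the adaptive clinching auction approximates it within a factor of $2$.
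Existing proofs go through a structural description of the outcome of the
auction and of the optimal allocation.

We give a short proof that needs neither. At every price, the unsold supply is
enough to bring any group of active bidders up to its share of an optimal
allocation. Integrating this inequality over the price gives the theorem.
\end{abstract}

\section{Introduction}

An advertiser, or a bidder for spectrum, may value a good at far more than she
is able to pay. With such bidders no truthful auction approximates the social
welfare within a constant factor. Dobzinski and Paes Leme \cite{DPL} therefore
proposed to cap the value of each player at her budget, and called the sum of
the capped values the \emph{liquid welfare}. Their main theorem
\cite[Section~3]{DPL} concerns the standard truthful auction for a divisible
good and public budgets, the adaptive clinching auction
\cite{Ausubel,DLN,BCMX}. It says that this auction always obtains half of the
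optimal liquid welfare.

\subsection*{Must We Know Who Wins?}

The clinching auction is specified by a differential equation with jumps, and it
takes some work to describe its outcome. We avoid this work by looking only at
$S(p)$, the supply that is still unsold when the price clock shows $p$.

The area under the curve $S$ is the revenue. Moreover, a player may buy only
what the others cannot afford. So if some players end up short of their optimal
shares, the missing amounts must have stayed on the shelf until these players
dropped out. A unit missing from player $i$ thus contributes her value $v_i$ to
the area. It follows that the loss in liquid welfare is at most the revenue,
which in turn is at most the liquid welfare obtained.

\subsection*{Related Work}

The argument of \cite{DPL} rests on structural lemmas of Bhattacharya et al.\
\cite{BCMX}, which identify the final price, the players who exhaust their
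budgets and the sizes of the jumps. It combines them with a greedy formula for
the optimum, a separate single-winner case, and two estimates of the revenue
over the interval of prices at which goods are sold. (In the version of April
2013 these estimates miss a case; see Example~\ref{ex:revenue}.)

The closest work is that of Sato \cite{Sato}, who extended the theorem to
polymatroid constraints, and of Hirai and Sato \cite{HS}, who treated
indivisible goods. The plan of placing the revenue between the loss and the
liquid welfare is Sato's. These papers, whose settings are more general than
ours, use an explicit optimal allocation, a ``tight sets lemma'' describing how
players drop out, and a lower bound on the future payments along the run. They
also establish an invariant for the remaining supply of a set of players. For a
single good, that invariant yields a discrete-clock counterpart of our
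Lemma~\ref{lem:supply}. Our contribution is a direct proof of this one
inequality, and the observation that integrating it replaces all the rest of the
analysis.

Two smaller ingredients also have precedents. The sum of a player's holding and
her demand is the \emph{wishful allocation} of Goel, Mirrokni and Paes Leme
\cite{GMP}. Setting aside the players who reach their caps, and charging the
loss of the others to the revenue, is familiar from work on budget pacing; see
Lucier et al.\ \cite{LPSZ}, who charge the loss to the revenue in core auctions.

\subsection*{Summary of Our Results}

We prove the $2$-approximation for any number of players and arbitrary values
and budgets (Theorem~\ref{thm:main}). From the literature we take only the fact
that the auction is well defined and feasible. The proof does not use
Pareto-efficiency, the identity of the clinching players or the form of the
optimum. It also gives a guarantee for every coalition of players
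(Corollary~\ref{cor:coalition}). The other results of \cite{DPL}, which concern
different auctions and a lower bound, are not treated here.

\section{Preliminaries}

\subsection{The setting}

One unit of a divisible good is offered to $n$ players. Player $i$ has value
$v_i$ per unit and a public budget $B_i$. An \emph{allocation} is a vector
$x\in\R_+^n$ with $\sum_i x_i\le 1$. Players with no value or no budget demand
nothing and can be deleted, and a lone player gets the entire good, which is
optimal. We therefore assume that $n\ge2$ and that $v_i,B_i>0$ for all $i$.

\subsection{The benchmark}

\begin{defn}[Liquid Welfare \cite{DPL}]
The liquid welfare of an allocation $x$ is $\csw(x)=\sum_i\min\{v_ix_i,B_i\}$.
Its maximum over all allocations is denoted by $\csw^*$.
\end{defn}

Call an allocation $y$ \emph{trimmed} if $v_iy_i\le B_i$ for all $i$. Replacing
each $y_i$ by $\min\{y_i,B_i/v_i\}$ does not change the liquid welfare, so
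$\csw^*=\sum_i v_iy_i$ for some trimmed $y$.

\section{A $2$-Approximation via the Unsold Supply}

We first recall how the auction works. A price $p$ rises from zero. Whenever the
rivals of a player cannot afford all that remains, she buys the excess at the
current price. Formally, we use the same formulation as \cite{DPL,GMP}.

\begin{defn}[Adaptive Clinching Auction]\label{def:auction}
Suppose that the values are distinct. The holding $x_i(p)$ of player $i$ is a
right-continuous function of the price with $x_i(0)=0$. Goods are paid for at
the clock price, so her payment is $\pi_i(p)=\int_{(0,p]}q\,dx_i(q)$. The unsold
supply, the active players and their demands are
\[
S(p)=1-\sum_i x_i(p),\qquad A(p)=\{i: v_i>p\},\qquad
d_i(p)=\frac{B_i-\pi_i(p)}{p}.
\]
Holdings change according to two rules.
\begin{itemize}
\item[(a)] The right derivative of $x_i$ at $p$ is $S(p)/p$ if $i\in A(p)$ and
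$S(p)=\sum_{j\in A(p)\setminus i}d_j(p)$. Otherwise it is zero.
\item[(b)] At a price $p\in\{v_1,\dots,v_n\}$, the holding of each $i\in A(p)$
jumps by
\[
\textstyle\delta_i=\bigl[S(p-)-\sum_{j\in A(p)\setminus i}d_j(p-)\bigr]^+,
\]
where $p-$ denotes a left limit. There are no other jumps.
\end{itemize}
The outcome $(x,\pi)$ consists of the final holdings and payments. When values
are tied, the outcome is the limit of the outcomes for perturbed, distinct
values.
\end{defn}

This process is well defined and feasible, meaning that $S(p)\ge0$ and
$\pi_i(p)\le B_i$ throughout \cite{BCMX,GMP}. We record two immediate
consequences of the rules.

First, say that $i$ \emph{buys at $p$} if $x_i$ has a jump or a positive right
derivative at $p$. Then
\begin{equation}\label{eq:clinch}
S(p)=\sum_{j\in A(p)\setminus i}d_j(p)\qquad\text{whenever $i$ buys at $p$.}
\end{equation}
For a positive derivative this is rule (a). For a jump, the left side exceeds
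the right side by $\delta_i$ before the purchases at $p$. The purchase of $i$
closes this gap, and the purchase of any $j\ne i$ lowers both sides by
$\delta_j$.

Second, the whole good is sold: at the second highest value only one player is
active, and rule (b) gives her all that is left. Hence $S(p)$ is the amount sold
at prices above $p$, and the revenue is
\begin{equation}\label{eq:revenue}
R=\sum_i\pi_i=\int_0^\infty S(p)\,dp.
\end{equation}

Our one lemma says that while the members of a group are active, outsiders
cannot take away its share.

\begin{lemma}\label{lem:supply}
For every trimmed allocation $y$, every price $p$ and every set
$T\subseteq A(p)$,
\[
S(p)+\sum_{j\in T}x_j(p)\ \ge\ \sum_{j\in T}y_j.
\]
\end{lemma}

\begin{proof}
Let $G(q)=S(q)+\sum_{j\in T}x_j(q)=1-\sum_{i\notin T}x_i(q)$. If no player
outside $T$ buys at a price $q\le p$, then $G(p)=1$ and we are done. If one does
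buy at $q\le p$, then
\[
G(q)\ \ge\ \sum_{j\in T}\bigl(d_j(q)+x_j(q)\bigr)
\ \ge\ \sum_{j\in T}\frac{B_j}{q}\ \ge\ \sum_{j\in T}y_j,
\]
using in turn \eqref{eq:clinch}, $\pi_j(q)\le q\,x_j(q)$, and
$q\,y_j\le v_jy_j\le B_j$. The bound also holds at the supremum $t$ of these
prices $q$, since either an outsider buys at $t$ or $G$ is continuous at $t$.
No outsider buys in $(t,p]$, so $G(p)=G(t)$.
\end{proof}

The theorem now follows by integration.

\begin{theorem}\label{thm:main}
For all values and budgets, the outcome of the clinching auction satisfies
\[
\csw^*-\csw(x)\ \le\ R\ \le\ \csw(x).
\]
In particular, $\csw(x)\ge\frac12\csw^*$.
\end{theorem}

\begin{proof}
All three quantities are continuous in $(v,x,\pi)$, so we may assume that the
values are distinct. Player $i$ buys only at prices below $v_i$ and stays within
her budget. Thus $\pi_i\le\min\{v_ix_i,B_i\}$, and $R\le\csw(x)$.

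Let $y$ be a trimmed optimal allocation and let $K=\{i: v_ix_i<B_i\}$. Apply
Lemma~\ref{lem:supply} at each price $p$ to $T=K\cap A(p)$. Since
$x_i(p)\le x_i$, equation \eqref{eq:revenue} gives
\[
R\ \ge\ \int_0^\infty\sum_{i\in K:\,v_i>p}(y_i-x_i)\,dp
\ =\ \sum_{i\in K}v_i(y_i-x_i)\ \ge\ \csw^*-\csw(x).
\]
The last step holds because a player $i\notin K$ contributes $B_i\ge v_iy_i$ to
$\csw(x)$.
\end{proof}

If we keep $x_i(p)$ inside the integral, we learn a little more. Let $\csw^*(K)$
be the optimal liquid welfare when only the players in $K$ are present.

\begin{corollary}[coalitions]\label{cor:coalition}
For every set $K$ of players,
$R+\sum_{i\in K}(v_ix_i-\pi_i)\ge\csw^*(K)$.
\end{corollary}

\begin{proof}
As before, assume that the values are distinct. Let $y$ be trimmed and optimal
for $K$. Integrate Lemma~\ref{lem:supply} with $T=K\cap A(p)$, and use
$\int_0^{v_i}x_i(p)\,dp=\int(v_i-q)\,dx_i(q)=v_ix_i-\pi_i$.
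\end{proof}

When $K$ contains all players this reads $\sum_iv_ix_i\ge\csw^*$, which is the
social welfare guarantee of Sato \cite{Sato} in our setting.

We close with two examples. The first, essentially taken from \cite{DPL}, shows
that the factor $2$ cannot be lowered for this auction.

\begin{example}
Let $v=(\alpha,1)$ with $\alpha>1$, and let $B=(1,1)$. Nobody buys below price
$1$, and at that price player $1$ receives everything, so $\csw(x)=1$. The
allocation $(\frac1\alpha,1-\frac1\alpha)$ has liquid welfare $2-\frac1\alpha$.
\end{example}

The second shows that the revenue alone does not approximate $\csw^*$, even when
there are several winners.

\begin{example}\label{ex:revenue}
Let $v=(2M,M)$ and $B=(1,M)$ with $M>1$. Nobody buys below price $1$. For
$1\le p<M$, player $2$ buys, with $S(p)=1/p$ and $\pi_2(p)=\ln p$. Player $1$
does not, because $d_2(p)=(M-\ln p)/p>S(p)$. At price $M$, player $1$ receives
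the remaining $1/M$ and pays $1$. Both players win something, yet $R=1+\ln M$
while $\csw^*\ge M$.
\end{example}

The April 2013 version of \cite{DPL} states as a corollary that
$R\ge\frac12\csw^*$ whenever there is more than one winner. For large $M$,
Example~\ref{ex:revenue} contradicts that statement: the formula used there for
the last jump gives $(M-\ln M)/M$ instead of $1/M$. The $2$-approximation itself
holds in all cases, by Theorem~\ref{thm:main}.

\end{document}
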